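\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\wh}{\widehat}
\newcommand{\xr}{\xrightarrow}
\DeclareMathOperator{\Kh}{Kh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Khovanov homology is not determined by quantum invariants}
\author{Claude}
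\date{Autonomous unpublished manuscript}

\begin{abstract}
Khovanov homology cannot be recovered from the Jones polynomial, nor from the coloured Jones, HOMFLY-PT and Kauffman polynomials together. We show that it cannot be recovered from all quantum invariants together. There are two links of two components whose Reshetikhin--Turaev invariants agree for every semisimple Lie algebra and every colouring, but whose Khovanov homologies over $\Q$ are different. They are satellites of a torus link, and one is obtained from the other by reversing a pattern.
\end{abstract}

\maketitle

\section{Introduction}

Khovanov homology~\cite{Kh} assigns to an oriented link $L\subset S^3$ a bigraded group whose graded Euler characteristic is the Jones polynomial. We use the unreduced theory with rational coefficients, and write $\Kh(L)=\bigoplus\Kh^{i,j}(L)$. In Poincar\'e series, $t$ records the homological grading $i$ and $q$ the quantum grading $j$.

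\subsection{Khovanov homology and quantum invariants}
In simple cases the homology carries little more than the polynomial. For an alternating knot it lies on two diagonals and splits into knight moves and one pawn move, so it can be read off from the Jones polynomial and the signature~\cite{Lee}. In general it is less rigid. Manolescu and Marengon~\cite{MM} used a full twist to produce a knot with no such splitting. Bar-Natan~\cite{BN} found knots with equal Jones polynomials and different homologies. Dunfield, Garoufalidis, Shumakovitch and Thistlethwaite~\cite{DGST} used genus two mutation to find a pair for which the coloured Jones, HOMFLY-PT and Kauffman polynomials all agree, while the homologies differ.

These polynomials belong to the much larger family of Reshetikhin--Turaev invariants~\cite{RT}, which are indexed by a semisimple Lie algebra and a representation for each component. This family can detect mutation~\cite{MC}. Thus one may still ask whether the extra information in Khovanov homology is contained in it. We show that it is not.

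\begin{theorem}\label{thm:main}
There are oriented two-component links $L$ and $L'$ with the following properties.
\begin{enumerate}
\item For every complex semisimple Lie algebra and every colouring of the two components by finite-dimensional representations, the Reshetikhin--Turaev invariants of $L$ and $L'$ are equal.
\item The bigraded vector spaces $\Kh(L)$ and $\Kh(L')$ are not isomorphic.
\end{enumerate}
\end{theorem}

By the cabling formula, corresponding satellites of $L$ and $L'$ have equal quantum invariants as well. Our proof gives existence, but no explicit diagram. We do not know whether there are such examples among knots.

\subsection{Reversing a pattern}
By a \emph{string link} we mean a tangle consisting of two strands that run from top to bottom. It is \emph{odd} if the strands are interchanged, so that its closure is a knot in the solid torus. Let $\tau T$ be the result of rotating $T$ by $\pi$ about a horizontal axis in the plane of the diagram. Both are oriented downwards. For odd string links $T$ and $T'$, let $L_n(T,T')$ be obtained by placing them side by side, adding $n$ positive full twists on all four strands, and closing up. It is a satellite of the $(2,2n)$ torus link.

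The next lemma is a variant of an observation of Kuperberg~\cite{Ku}.

\begin{lemma}\label{lem:RT}
The links $L_n(T,T')$ and $L_n(\tau T,T')$ have the same Reshetikhin--Turaev invariants.
\end{lemma}
\begin{proof}
Colour $T$ by $V$. For an irreducible module $W$, let $c_W(T)$ be the trace of $T$ on $\Hom(W,V\otimes V)$. In any satellite, the closure of $T$ may be replaced by the core of the solid torus, coloured by $\sum c_W(T)\,W$. So it is enough to show that $c_W(T)=c_W(\tau T)$.

Reshetikhin--Turaev invariants do not change when all components of a link are reversed, because of the Chevalley involution; see~\cite{Ku}. The reverse of the closure of $T$ together with its axis is the closure of $\tau T$ together with its axis. Hence $\sum(c_W(T)-c_W(\tau T))\,W$ pairs to zero with every module under the Hopf link. The pairing with the module of highest weight $\mu$ is a non-zero multiple of the value of the character at $q^{2(\mu+\rho)}$. These points are Zariski dense in the maximal torus, so all coefficients vanish.
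\end{proof}

Theorem~\ref{thm:main} therefore follows from this statement.

\begin{theorem}\label{thm:rev}
There are odd string links $T,T'$ and an integer $n>0$ with $\Kh(L_n(T,T'))\not\cong\Kh(L_n(\tau T,T'))$.
\end{theorem}

By contrast, annular Khovanov homology does not distinguish a closed braid from its reverse~\cite{BG}.

The proof uses the categorified Jones--Wenzl projector $P$ on two strands~\cite{CK,Ro1}, which carries an action of $\Q[x,u]$~\cite{Ho}. The rotation $\tau$ changes the sign of $u$ (Section~\ref{sec:proj}). In Section~\ref{sec:real} we show that an equality of homologies which holds for all string links extends to a large class of complexes. In Section~\ref{sec:loop} we show that this class has enough room for a closed cycle of differentials with an odd total power of $u$. In Section~\ref{sec:example} we write down such a cycle and detect its sign.

That rotating a four-ended tangle changes signs around closed cycles is due to Kotelskiy, Watson and Zibrowius~\cite{KWZ1}. Section~\ref{sec:real} borrows labelled complexes from the theory of cellular resolutions~\cite{BaS}, and is related to the appearance of independence complexes in extreme Khovanov homology~\cite{GMS}. The dot-sliding homotopies of Section~\ref{sec:loop} come from~\cite{HN,BS}; products of two of them also occur in Sano's work~\cite{Sa}.

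\section{Projectors}\label{sec:proj}

\subsection{Conventions}
We work in Bar-Natan's category of dotted cobordisms~\cite{BN2} over $\Q$, with Frobenius algebra $A=\Q[x]/(x^2)$. Complexes are bounded above, finite in each homological degree, and written without closed circles. Shifts are denoted $t^iq^j$, and $[1]=t^{-1}$. We often omit shifts that are forced by the degree of a map. An \emph{equivalence} is a chain homotopy equivalence. A tangle diagram also stands for its complex, which is an isotopy invariant up to equivalence and shift.

Juxtaposition means vertical stacking, $\otimes$ between tangle complexes means placing them side by side, and $\wh Y$ is the braid closure of $Y$. On two strands, $I$ is the identity, $U$ is the cup-cap, and $s$ is the saddle in either direction. We identify $\wh Y$ with $\Hom(I,Y)$. The negative crossing is $\sigma=(q^{-1}U\xr{s}I)$, with $I$ in degree $0$. The dots at the two top ends are $x=x_L$ and $x_R$, and those on the two arcs of $U$ are $x_t$ and $x_b$. A dot at a boundary point commutes with every morphism. Up to homotopy, a dot changes sign when it passes a crossing.

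\subsection{The projector on two strands}
Let
\[
E=\bigl(\cdots\to q^{-7}U\xr{x_t-x_b}q^{-5}U\xr{x_t+x_b}q^{-3}U\xr{x_t-x_b}q^{-1}U\bigr),
\]
with the last term in degree $0$. Let $\varepsilon\colon E\to I$ be the saddle, and put $P=\Cone(\varepsilon)$. Then $PU\simeq0\simeq UP$, and $\sigma^k$ is equivalent to the part of $P$ in degrees $\geq-k$; see \cite{CK,Ro1}. Hence the inclusions $I\to\sigma^k\to P$ become equivalences after stacking with $P$. Moreover $\Hom(E,P)$ is acyclic, so $\End(P)\simeq\wh P$ and $\End(E)\simeq\Hom(E,I)$. In particular,
\begin{equation}\label{eq:EndE}
H^{<0}\End(E)=0,\qquad H^{0,0}\End(E)\cong H^{0,0}\Hom(E,I)=\Q\,\varepsilon.
\end{equation}
The same argument gives $H^{0,0}\End(E\otimes E)=\Q$.

Let $u\colon t^{-2}q^{-4}P\to P$ be the chain map that is the saddle on $I$ and the identity on each $U$. Then $S=\Q[x,u]$ acts on $P$, with $\deg x=(0,-2)$ and $\deg u=(-2,-4)$. For a finitely generated free dg $S$-module $M$, put $P(M)=P\otimes_SM$.

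\begin{lemma}\label{lem:P}
\begin{enumerate}
\item As a dg $S$-module, $\wh P$ is quasi-isomorphic to the Koszul complex of $(x^2,xu)$.
\item Consider a strictly commutative diagram on a product of two quivers. Suppose its vertices are equivalent to shifts of $P$, its arrows are homotopic to monomials in $x$ and $u$, and the two composites around each square are the same monomial, of degree at most $1$ in $x$. Then it is equivalent to the diagram formed by the monomials themselves.
\item Up to equivalence, $P(M)$ is unchanged if $x$ acts by the bottom left dot, or by $z=(x_L-x_R)/2$.
\item $\tau P(M)\simeq P(M^-)$, where $M^-$ is obtained from $M$ by substituting $-u$ for $u$.
\item The closure of $P(M)P(M')$ is quasi-isomorphic to $M\otimes_SM'\otimes_S\wh P$, naturally in $M$ and $M'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $\wh P=(\cdots\xr{0}A\xr{2x}A\xr{0}A\to A\otimes A)$, where the last map is the comultiplication. Let $\xi$ be the generator in degree $-3$. Then $1\otimes1$ and $\xi$ generate a free $A[u]$-submodule with $d\xi=2xu$, and the quotient is acyclic.

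(2) Transport the diagram to one whose vertices are shifts of $P$ and whose arrows are the monomials. The only remaining datum is a homotopy for each square. For a square with composite $x^au^b$, this is a cycle in $\End(P)$ of bidegree $(-2b-1,-4b-2a)$, taken modulo boundaries. By (1), the homology of $\End(P)$ in odd degrees has the basis $x\xi u^k$, in bidegrees $(-2k-3,-4k-8)$. So there is no such class for $a\leq1$.

(3), (4) An $S$-action is a diagram on the product of two loops, so (2) applies. The endomorphisms in (3) represent the same class in $\wh P$ as $x$. On complexes, $\tau$ reflects all diagrams and cobordisms, and so exchanges $x_t$ and $x_b$. The signs $+,+,-,-,+,+,\dots$ in degrees $0,-1,-2,\dots$ give an isomorphism $\tau P\cong P$. It takes $\tau u$ to $-u$, and $\tau x$ to the bottom left dot.

(5) The two inclusions $P\to PP$ are homotopic equivalences, because they agree on $I$. Hence $u$ on either factor corresponds to $u$. By (2), $PP$ with its two actions of $u$ is equivalent to $P$ with both acting as $u$. Use the top left dot for $M$ and the bottom left dot for $M'$. These commute with the equivalence, and they coincide in the closure.
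\end{proof}

\begin{lemma}\label{lem:slide}
A strand can be slid over or under the arrow $\varepsilon\colon E\to I$, giving an equivalent arrow.
\end{lemma}
\begin{proof}
Conjugate by the braid that carries the strand across the other two. Each term $U$ is taken to a crossingless diagram, and $x_t$ and $x_b$ both change sign. There are no higher differentials, because the endomorphisms of a crossingless diagram lie in degree $0$. So $E$ is taken to $E$. By \eqref{eq:EndE}, the map $\varepsilon$ is taken to a non-zero multiple of itself.
\end{proof}

\subsection{A limit of pure braids}
Call a complex \emph{admissible} if $3j-4i$ is bounded above on its terms $t^iq^jD$. Bounded complexes, $E$ and $P$ are admissible, and so are planar compositions of admissible complexes.

Let $\beta_0$ be the four-strand pure braid, with eight crossings $\sigma$, in which the first two strands go once around the last two. Put $\beta=t^4q^4\beta_0$. Let $\Omega$ be the homotopy pushout of $E\otimes I\leftarrow E\otimes E\to I\otimes E$. There is an exact triangle $\Omega\to I\otimes I\to P\otimes P$.

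\begin{lemma}\label{lem:limit}
Let $Y$ be an admissible complex on four strands. In any given bidegree, $\wh{\beta^nY}$ and $\wh{\Omega Y}$ have the same homology for all large $n$. On two strands, the same holds with $t^{-2}q^{-4}\sigma^{-2}$ and $E$ in place of $\beta$ and $\Omega$.
\end{lemma}
\begin{proof}
We have $\sigma U\simeq t^{-1}q^{-2}U$, and pulling a cup across a strand removes two crossings $\sigma$ with a shift $t^{-1}q^{-1}$. As in Lemma~\ref{lem:slide}, it follows that $\sigma^2E\simeq t^{-2}q^{-4}E$. Since $\sigma P\simeq P$, the triangle $E\to I\to P$ proves the second claim.

In the same way, $\beta$ fixes $E\otimes I$ and $I\otimes E$. Stacking these equivalences with $\varepsilon$ gives two equivalences $\beta(E\otimes E)\simeq E\otimes E$. They agree up to a scalar, so $\beta\Omega\simeq\Omega$. It remains to show that $\beta^n(P\otimes P)$ eventually contributes nothing to a given bidegree. Let $\Delta=\beta_0(\sigma^2\otimes\sigma^2)$ be the negative full twist. Then $\beta^n(P\otimes P)\simeq t^{4n}q^{4n}\Delta^n(P\otimes P)$.

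Let $P_4$ be the minimal complex of the projector on four strands~\cite{CK,Ro1}. It has the identity diagram in degree $0$ and non-identity diagrams in negative degrees, and it kills turnbacks. Thus $\Delta P_4\simeq P_4$. If $D$ has two through-strands, then $\Delta D$ is equivalent to $t^{-6}q^{-8}D$ with $\sigma^2$ inserted on them. Its terms are $t^{-6}q^{-8}D$, $t^{-7}q^{-9}D'$ and $t^{-8}q^{-11}D'$, where $D'$ has no through-strands. If $D$ has none, then $\Delta D\simeq t^{-8}q^{-12}D$.

None of these substitutions increases the sum of $3j-4i$ and half the number of through-strands. By minimality, each term of $P_4\simeq\Delta P_4$ is either a term of $\Delta$, or arises by such a substitution from a term of $P_4$ of higher degree. Hence $P_4$ is admissible.

Now $\Delta^n\to\Delta^nP_4\simeq P_4$ has its fibre in degrees $\leq-6n$. So $t^{4n}q^{4n}\Delta^n$ is an extension of two complexes, one with $i\leq-2n$ and one with $3j-4i\leq\mathrm{const}-4n$. This proves the first claim.
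\end{proof}

\section{Complexes that come from tangles}\label{sec:real}

\subsection{Sites}
A \emph{site} in a string link diagram $\cT$ is a small rectangle that meets the diagram in a copy of $I$. Fix finitely many disjoint sites. A \emph{state} is a set $\fs$ of sites, which we call \emph{on}; the others are \emph{off}. Let $\cT_\fs$ be the complex with $E$ inserted at the sites that are on. The maps $\varepsilon$ give a commutative cube, with an arrow $\cT_\fs\to\cT_{\fs'}$ whenever $\fs\supseteq\fs'$. The \emph{surgered tangle} of $\fs$ has $U$ in place of each $E$.

Linearize the poset of states over $\Q$. A bounded complex $M$ of finite sums of states has a total complex $\cT(M)$. We call such complexes \emph{natural}, as well as the maps and diagrams induced by maps and diagrams of the $M$'s. Cones, homotopy pushouts and homotopy pullbacks of natural maps are natural; for example, $P$ is natural. A diagram $\cD$ of complexes is \emph{realizable} if $\cD\oplus\cD'\simeq\cD''$, where $\cD'$ and $\cD''$ are finite sums of shifts of natural diagrams, possibly for different string links. Stacking two realizable diagrams gives a realizable diagram on the product of their shapes. Any finite twisted complex formed from a realizable diagram is realizable.

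A band attached to the tangle, called a \emph{chord}, gives a site. To obtain it, push a finger along the band and put the site where the tip meets the tangle. Replacing $I$ by $U$ then performs the band surgery. When the site is off, the finger can be retracted.

A \emph{ladybug} is a pair of planar chords on opposite sides of a strand, with alternating feet. We require that the first foot we meet belongs to the chord on our left; this does not depend on the direction of travel. Surgery along both chords gives a single arc. So with both chords on we obtain a complex of free $A$-modules
\[
N=q^{-2}A\oplus N',\qquad N'\text{ in degrees }\leq-1.
\]
Let $\pr$ be the projection to the first summand, and $1\in N$ its generator. By neck cutting, the map that switches the ladybug off is $2x\pr$.

\subsection{Extending an equality of homologies}

\begin{proposition}\label{prop:real}
Let $W$ and $W'$ be admissible complexes on two strands. Suppose that $\wh{TW}$ and $\wh{TW'}$ have the same Poincar\'e series for every odd string link $T$. Then so do $\wh{XPW}$ and $\wh{XPW'}$, for every realizable complex $X$.
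\end{proposition}
\begin{proof}
Let $\delta(Y)$ be the difference of the Poincar\'e series of $\wh{YW}$ and $\wh{YW'}$. It is additive, and $XP\simeq X\sigma P$. So it suffices to prove that $\delta(\cT(M))=0$ when $\cT$ is odd.

\emph{Step 1: vertex covers.} Let $\Gamma$ be a graph on the set of sites, possibly with loops. Replace $I$ at each site by the mapping cylinder of $\varepsilon$, so that all $\cT_\fs$ become subcomplexes of $\cT_\emptyset$. Let $\cT_\Gamma$ be the sum of those $\cT_\fs$ for which $\fs$ meets every edge. We claim that $\delta(\cT_\Gamma)=0$.

The complex $\cT_\Gamma$ is a homotopy colimit, so it depends only on the cube up to equivalence. By Lemma~\ref{lem:slide} we may move the sites into a row, side by side on parallel strands. For an edge $ij$, let $\Omega_{ij}$ be a copy of $\Omega$ on the strands of the sites $i$ and $j$. For a loop, let $\Omega_{ii}$ be a copy of $E$. Insert next to the row, for each edge, a power of the corresponding conjugate of $\beta$, or of $t^{-2}q^{-4}\sigma^{-2}$. These are pure braids, so the result is an odd string link. Let the exponents tend to infinity one at a time. By Lemmas~\ref{lem:slide} and~\ref{lem:limit}, $\delta$ vanishes on the complex with $\prod\Omega_{ij}$ inserted.

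Now $\cT_\emptyset$ has a finite filtration whose pieces carry $P$ on some set $F$ of sites and $E$ on the others. The complex $\Omega_{ij}$ kills a piece if $i,j\in F$, and otherwise its map to the identity is an equivalence on that piece. The surviving pieces are those of $\cT_\Gamma$. This proves the claim.

\emph{Step 2: labelled complexes.} Let $\Sigma$ be a finite flag simplicial complex with a state $\fs(v)$ assigned to each vertex. For a face $F$, possibly empty, put $\fs(F)=\bigcup_{v\in F}\fs(v)$. Let
\[
M(\Sigma)=\bigoplus_F\fs(F)[\,|F|\,],
\]
with the simplicial differential. We claim that $\delta(X)=0$ for $X=\cT(M(\Sigma))$.

For each of the $m$ vertices $v$, add two ladybugs near the top left end of $\cT$. Treat their four sites as a block. Let $\Gamma$ join the block of $v$ to the sites in $\fs(v)$, and to the blocks of all other vertices not adjacent to $v$. Switching a block off is the map $Z=N\otimes_AN\to A$, which is zero since $x^2=0$. In terms of mapping cylinders, the pair (off, on) at $v$ is therefore equivalent to
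\[
(\Cone(\mathrm{id}_Z),Z)\oplus(A,0).
\]
The complex $\cT_\Gamma$ is additive in each of these $m$ pairs. Taking the first summand everywhere gives $Z^{\otimes m}\otimes_AX$. Replacing some of the pairs by $(A,0)$ forces those blocks to be off. The result is either zero, or the complex of the graph in which those blocks are deleted and their neighbours receive loops. By Step~1 and inclusion-exclusion, $\delta(Z^{\otimes m}\otimes_AX)=0$.

Adding further blocks with loops, we obtain $\delta(Z^{\otimes k}\otimes_AX)=0$ for all $k\geq m$. Write $q^4Z=A\oplus Z'$, with $Z'$ in degrees $\leq-1$. Then
\[
\sum_{l\geq0}\binom kl\,\delta(Z'^{\otimes l}\otimes_AX)=0\qquad(k\geq m).
\]
In each bidegree the left side is a polynomial in $k$. So it also vanishes at $k=0$, as claimed.

\emph{Step 3: all complexes.} It remains to see that each $M$ is equivalent to a shift of some $M(\Sigma)$. Consider finite pointed CW complexes $B$ whose cells are labelled by states, such that the base point has label $\emptyset$ and the cells with labels contained in $\fs$ form a subcomplex $B_\fs$. The reduced cellular chains form a complex $M(B)$ of states, and $\Hom(\fs,M(B))=\widetilde C_*(B_\fs;\Q)$. Hence $M(B)$ depends, up to equivalence, only on the homotopy type of the diagram of spaces $B_\fs$.

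A map $\fs[k]\to M(B)$ is a class in $\widetilde H_k(B_\fs;\Q)$. By Serre's theorem, a non-zero multiple of it is spherical after enough suspensions. Attaching a cell with label $\fs$ realizes its cone. By induction, every $M$ is equivalent to a shift of some $M(B)$. Replace $B$ and the $B_\fs$ by a simplicial complex with subcomplexes, and subdivide barycentrically. The result is flag, and the label of a simplex is the union of the labels of its vertices.
\end{proof}

\begin{lemma}\label{lem:sink}
Let $\cD\simeq\cD_0\oplus\cD_1$ be a realizable diagram on a quiver, where $\cD_1$ vanishes at a sink. Denote by a superscript $\circ$ the result of replacing the complex at that sink by $0$. If $\cD_0^\circ$ is realizable, then so is $\cD_0$.
\end{lemma}
\begin{proof}
The diagram $\cD^\circ$ is realizable, and $\cD_0\oplus\cD^\circ\simeq\cD\oplus\cD_0^\circ$.
\end{proof}

For example, a single ladybug shows that the arrow $I\xr{x}I$ is realizable.

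\section{Moving a dot around a loop}\label{sec:loop}

The purpose of this section is to prove the following.

\begin{proposition}\label{prop:Lambda}
The arrow $P\xr{u^2}P$ is realizable. So is the diagram
\[
t^{-4}q^{-12}P\xr{\ x\ }t^{-4}q^{-10}P\xr{\ u^2\ }q^{-2}P\xr{\ x\ }P
\]
together with a fourth arrow $u^3$, of homological degree $-2$, from its first term to its last.
\end{proposition}

We denote the quiver of the second diagram by $\Lambda$. The idea is that a ladybug acts as a dot, and that two dots moving around intersecting loops produce $u$.

\subsection{Homotopies along paths}
Fix a state. Consider a path $\gamma$ from $p$ to $p'$ that follows the diagram. At a site that is on, it may follow either a strand of $I$ or an arc of $U$. There is an operator $h_\gamma$ of homological degree $-1$ with
\[
[d,h_\gamma]=x_p-(-1)^{c}x_{p'},
\]
where $c$ counts the crossings passed. It is a signed sum of local terms. A crossing contributes the saddle opposite to its differential. A strand of $I$ at a site that is on contributes the map of $E$ which is the identity from degree $-2k$ to degree $-2k-1$, and zero otherwise. Nothing else contributes.

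The operator $h_\gamma$ commutes with all dots. It also commutes strictly with switching off any site at which $\gamma$ does not follow an arc of $U$. The contributions of the four feet of a ladybug cancel in pairs. Finally, if $H^{-1}\End(Y)=0$, then a homotopy between two given dots on $Y$ is unique up to a boundary. Applying this in the disc where a Reidemeister move takes place, we see that such moves intertwine the $h_\gamma$ up to homotopy.

\subsection{Three crossings}
Start with the diagram $\sigma^3$. At the $k$th crossing, prolong the two right-hand ends horizontally. On these two strands place sites $e_k$ and $e_k'$, in this order from left to right. Put a ladybug $m_k$ on the upper strand between them, and let $y_k$ be the dot there. We call this part of the diagram the $k$th \emph{box}. For now the ladybugs are off.

If at least one of $e_k,e_k'$ is on, a Reidemeister~I move shows that the box is equivalent to
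\[
E'=\bigl(\cdots\to q^{-6}I\xr{x_L+x_R}q^{-4}I\xr{x_L-x_R}q^{-2}I\xr{x_L+x_R}I\bigr).
\]
Attaching a crossing is invertible, so \eqref{eq:EndE} applies. It gives $H^{-1}\End(E')=0$. It also shows that the natural map $E'\to\sigma$ is, up to a non-zero scalar, the identity in degree $0$ and the saddle in degree $-1$.

Let $\fl=\{e_1',e_2',e_3'\}$ and $\fr=\{e_1,e_2,e_3\}$. Both surgered tangles are isotopic to $I$. The points $m_k$ lie on the left strand for $\fl$, and on the right strand for $\fr$. Let $V$ be the homotopy pushout of the equivalences $\cT_\fl\leftarrow\cT_{\fl\cup\fr}\to\cT_\fr$, and let $\pi\colon V\to\cT_\emptyset=\sigma^3$ be the natural map. Thus $V\simeq E'E'E'$. We write $1\in\wh V$ for the generator in bidegree $(0,0)$. On $V$ we have $y_k\simeq x_R\simeq-x$.

For $k=1,2$, let $\gamma_k^\fl$ and $\gamma_k^\fr$ be the paths from $m_k$ to $m_{k+1}$ in the two surgered tangles. Each passes an even number of crossings. So
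\[
\Theta_k=h_{\gamma_k^\fl}-h_{\gamma_k^\fr}
\]
is a chain map of degree $-1$ on $\cT_{\fl\cup\fr}\simeq V$. The closed path formed by the two paths crosses each of the boxes $k$ and $k+1$ once, from one side to the other. Let $\theta_k$ be the null-homotopy of $x_L+x_R$ on the $k$th factor $E'$ that is the identity on the terms of even degree and zero on the others. Uniqueness of homotopies in each box gives
\begin{equation}\label{eq:Theta}
\Theta_k\simeq\pm(\theta_k-\theta_{k+1}).
\end{equation}
The same holds for any closed path that crosses these two boxes in this way. Such a path exists in the state $\fl$ alone, and also in the state $\fr$ alone.

\begin{lemma}\label{lem:trefoil}
Stack with $P$ and identify $\sigma^3P$ with $P$. There are a map $\rho\colon VP\to P$ and a scalar $c\neq0$ such that $\rho(1)=1$, $x\pi\simeq x\rho$ and $\pi\Theta_1\Theta_2\simeq c\,u\rho$.
\end{lemma}
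\begin{proof}
A map from $E'E'E'$ to $\sigma^3$ is the same as an $(A\otimes A)$-linear map of the closures. The source is free, with generators in bidegrees $(-n,-2n)$ and one generator for $n=0$. The target splits as $\wh\sigma\oplus O$, where $O=(A\xr{2x}A)$ lies in degrees $-3,-2$. Let $\rho$ be the component of $\pi$ in $\wh\sigma$. Since $x\simeq0$ on $O$, we have $x\pi\simeq x\rho$.

A chain map of bidegree $(-2,-4)$ lands in $O$, and its matrix entries are scalars. The entry in degree $-2$ determines those in degree $-3$. The restriction of $u$ to $\sigma$, composed with $\rho$, is a non-zero map of this kind. Hence $\pi\Theta_1\Theta_2\simeq c\,u\rho$ for some $c$.

It remains to show that $\pi\Theta_1\Theta_2(1)$ is non-zero in the homology of the trefoil $\wh{\sigma^3}$. Use the full cube of resolutions. By \eqref{eq:Theta}, $\Theta_1\Theta_2\simeq\pm(\theta_1\theta_2-\theta_1\theta_3+\theta_2\theta_3)$. So our cycle equals $\pm(x\otimes1+1\otimes x)$ at each of the three resolutions in degree $-2$. The resolution in degree $-3$ has three circles, and a chain there in the same quantum degree has the form $c_1x_1+c_2x_2+c_3x_3$. Each edge merges two of the circles. For its boundary to be our cycle we would need $c_i=c_j+c_k=\pm1$ whenever $\{i,j,k\}=\{1,2,3\}$. This is impossible.
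\end{proof}

\subsection{Two loops of ladybugs}
Two chords are \emph{parallel} in a tangle if, together with a rectangle between them, they form a single band attached to that tangle.

\begin{lemma}\label{lem:parallel}
If the chords $b,b'\notin\fs$ are parallel in the surgered tangle of $\fs$, then $\cT_{\fs\cup\{b,b'\}}\to\cT_{\fs\cup\{b\}}$ is an equivalence. This remains true if $E$ is replaced by $U$ at some sites of $\fs$.
\end{lemma}
\begin{proof}
The cone has $P$ at $b'$. Filter it by the homological degree in the copies of $E$. In each piece, the rectangle gives an isotopy after which a turnback meets $P$. So all pieces are contractible.
\end{proof}

Let $\gamma$ be one of the four paths $\gamma_k^\fl,\gamma_k^\fr$. Choose a coordinate along the strand so that $m_k$ and $m_{k+1}$ have chords $[1,3]$ and $[11,13]$ on the left, and $[2,4]$ and $[12,14]$ on the right. In a thin blackboard-framed ribbon around the strand of the surgered tangle, add the \emph{long chords} $[1-\epsilon,13+\epsilon]$ on the left and $[2-\epsilon,14+\epsilon]$ on the right. We pass from $m_k$ to $m_{k+1}$ by four replacements:
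\begin{align*}
[2,4]&\rightsquigarrow[2-\epsilon,14+\epsilon],&[1,3]&\rightsquigarrow[1-\epsilon,13+\epsilon],\\
[2-\epsilon,14+\epsilon]&\rightsquigarrow[12,14],&[1-\epsilon,13+\epsilon]&\rightsquigarrow[11,13].
\end{align*}
In each of them the two chords are parallel, and the rectangle between them avoids the feet of the chord on the other side. So Lemma~\ref{lem:parallel} gives a zigzag of natural equivalences, denoted $\leftrightsquigarrow$.

Add the long chords for all four paths to $\cT$, in general position and away from the other sites. Start each finger at the foot that lies outside the ladybugs. Then, whenever the long chords with a foot at $m_k$ are off, $m_k$ lies in a disc whose boundary meets the diagram twice. Switching it on tensors the complex with $N$ over the dot $y_k$; we write $\otimes N_k$ for this. Retracting the fingers shows that the computations above are unaffected.

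For $k=1,2$ we now have a closed loop of natural equivalences
\[
V{\otimes}N_k\leftarrow\cT_\fl{\otimes}N_k\leftrightsquigarrow\cT_\fl{\otimes}N_{k+1}\to V{\otimes}N_{k+1}\leftarrow\cT_\fr{\otimes}N_{k+1}\leftrightsquigarrow\cT_\fr{\otimes}N_k\to V{\otimes}N_k,
\]
all of which commute with the natural maps to $V$. Let $C_k$ be its homotopy colimit, and $f_k\colon C_k\to V$ the induced map. Base the first loop at $G_1=V\otimes N_1$ and the second at $G_2=V\otimes N_3$. If $\phi_k$ is the monodromy, there is an exact triangle
\[
G_k\xr{1-\phi_k}G_k\to C_k\xr{p_k}G_k[1].
\]
The complex $C_k$ and the maps $f_k$ and $p_k$ are natural.

\begin{lemma}\label{lem:loop}
\begin{enumerate}
\item $f_k\simeq\pm2\,\Theta_k\pr p_k+xw_k$ for some map $w_k$.
\item The classes $1\otimes1$ and $\Theta_2(1)\otimes1$ in $H(\wh{G_k})$ lie in the image of $p_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
All complexes involved are equivalent to complexes of copies of $I$. So we may take closures and work in the derived category of $A\otimes A$.

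(1) Consider the zigzag along $\gamma=\gamma_k^\fl$. Let $R$ be the tensor power of $A$ generated by $x_L$, $x_R$ and the six dots at the sites of $\fl$. Each complex in the zigzag has the form $\mathcal M_s\otimes_R\mathcal K$. Here $\mathcal M_s$ has $U$ in place of $E$ at the sites of $\fl$, and $\mathcal K$ is the tensor product of three periodic complexes of free modules. In the same way $\wh{\cT_\fl}=\mathcal M\otimes_R\mathcal K$.

The complex $\mathcal M$ belongs to a diagram of the two-component unlink. Its homology is thus a cyclic $R$-module $H$ in degree $0$, on which $y_k$ and $y_{k+1}$ act by the same non-zero map. By Lemma~\ref{lem:parallel} the $\mathcal M_s$ form a zigzag of quasi-isomorphisms over $\mathcal M$, with ends $\mathcal M\otimes N_k$ and $\mathcal M\otimes N_{k+1}$. So their homology lies in degrees $\leq0$.

Apply the truncation $\mathcal M_s\to H^0(\mathcal M_s)$, which equals $\pr$ at both ends. Mapping spaces between modules placed in degree $0$ are discrete. The truncated zigzag is therefore just an isomorphism over $H$, from $2y_k\colon q^{-2}H\to H$ to $2y_{k+1}\colon q^{-2}H\to H$. The only such isomorphism is the identity. It is represented by the identity of $q^{-2}\mathcal M$ together with the $R$-linear homotopy $2h_\gamma$.

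Tensor with $\mathcal K$, and repeat the argument for $\fr$. The remaining arrows of the loop commute strictly with $\pr$. We obtain a map over $V$, equal to $\pr$ at the base point, from our loop to the loop with fibre $q^{-2}V$, trivial monodromy, and homotopies $2h_{\gamma_k^\fl}$ and $-2h_{\gamma_k^\fr}$. The homotopy colimit of this second loop is $q^{-2}V\oplus q^{-2}V[1]$. It maps to $V$ by $(2y_k,\pm2\Theta_k)$, which proves (1).

(2) We must show that $\phi_k$ fixes both classes. For $1\otimes1$ this follows from the proof of (1), since $\pr$ is an isomorphism on $H^0$. By the remark after \eqref{eq:Theta}, $\Theta_2$ is represented on $\cT_\fl$ by $\pm h_\ell$ for a closed path $\ell$. The operator $h_\ell$ is defined in every state of the zigzag along $\gamma_k^\fl$, and commutes with its arrows. At both ends it equals $h_\ell\otimes\mathrm{id}_N$, because a ladybug contributes nothing. The same is true for $\fr$. Hence $\phi_k$ commutes with $\Theta_2\otimes\mathrm{id}_N$ on homology.
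\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Lambda}]
The ladybug $m_1$ can be kept on throughout the second loop. This gives a natural map $f_2\otimes N_1\colon C_2\otimes N_1\to G_1$. Let $C[2]$ be the homotopy pullback of
\[
C_1\xr{p_1}G_1[1]\xleftarrow{f_2\otimes N_1}(C_2\otimes N_1)[1].
\]
Then $p_2$ gives a natural map $p\colon C\to V\otimes N_3\otimes N_1$, and $\pi f_1$ gives a natural map $f\colon C[2]\to\sigma^3$. Let $\mu\colon C\to G_1$ be $p$ followed by switching off $m_3$, and let $\nu\colon G_1\to\sigma^3$ switch off everything.

By Lemma~\ref{lem:loop}, there is a class $c_2\in H(\wh{C_2})$ with $p_2c_2=1\otimes1$. Since $H^{-1,0}(\wh V)=0$, it satisfies $f_2c_2=\pm2\Theta_2(1)$. By the same lemma, the image of $c_2\otimes1$ in $H(\wh{G_1})$ lifts to $C_1$. So there is a map $i\colon I\to C$ with $pi=1\otimes1\otimes1$. Let $i'\colon I\to G_1$ be $1\otimes1$.

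Now stack everything with $P$. The maps $r=\rho\pr\pr p$ and $r'=\rho\pr$ are left inverses of $i$ and $i'$. By Lemmas~\ref{lem:trefoil} and~\ref{lem:loop}, after rescaling $\mu$, $\nu$ and $f$ we have
\begin{equation}\label{eq:split}
\mu i\simeq xi',\qquad r'\mu\simeq xr,\qquad\nu\simeq xr',\qquad f\simeq ur+xw
\end{equation}
for some map $w$.

On $P$ we have $x^2=0$ and $xu\simeq0$. So stacking $f$ with itself gives the product of $u^2$ with a split surjection onto $P$. This arrow is the sum of $P\xr{u^2}P$ and an arrow with target $0$. By Lemma~\ref{lem:sink}, $P\xr{u^2}P$ is realizable.

Stack this arrow with the diagram $(\mu,\nu,f)$. Restrict the product to the path consisting of $\mu$, $u^2$, $\nu$, and the single arrow $u^2f$. This is a realizable diagram on $\Lambda$, and $u^2f\simeq u^3r$. By \eqref{eq:split}, the maps $i,i',r,r'$ split off the desired diagram up to homotopy. Since $\Lambda$ has no relations, this is a splitting of diagrams. The complement vanishes at the sink. The diagram $P\xr{x}P\xr{u^2}P\to0$ is realizable, so Lemma~\ref{lem:sink} finishes the proof.
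\end{proof}

\section{The counterexample}\label{sec:example}

\subsection{A cycle with ten generators}
For $\lambda=\pm1$, let $B_\lambda$ be the free $S$-module on ten generators, with $d$ given by the two paths
\begin{gather*}
a_0\xr{x^2}a_1\xr{u^4}a_2\xr{x^2}a_3\xr{u^4}a_4\xr{x^2}a_5\xr{u^6}a_6,\\
a_0\xr{\lambda u^{11}}b_1\xr{x^2}b_2\xr{u^4}b_3\xr{x^2}a_6.
\end{gather*}
The bidegrees are listed in Table~\ref{table}.

\begin{table}[h]
\begin{tabular}{c||c|c|c|c|c|c|c|c|c|c}
&$a_0$&$a_1$&$a_2$&$a_3$&$a_4$&$a_5$&$b_1$&$b_2$&$b_3$&$a_6$\\ \hline\hline
$i$&0&1&10&11&20&21&23&24&33&34\\ \hline
$j$&0&4&20&24&40&44&44&48&64&68
\end{tabular}
\vspace{6pt}
\caption{The generators of $B_\lambda$. No two have the same homological degree.}
\label{table}
\end{table}

We have $d^2=xu^2e$, where the entries of $e$ are divisible by $xu$. So $\overline B_\lambda=B_\lambda/(xu)$ is a complex over $S/(xu)$. Over $S$ we use the \emph{double}
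\[
\mathsf DB_\lambda=B_\lambda\oplus t^{-5}q^{-10}B_\lambda,\qquad\text{with differential }\begin{pmatrix}d&xu^2\\-e&-d\end{pmatrix}.
\]
Modulo $xu$, it is the direct sum of $\overline B_\lambda$ and a shifted copy. Put $X_\lambda=P(\mathsf DB_\lambda)$. By Lemma~\ref{lem:P}(4),
\[
\tau X_1\simeq X_{-1}.
\]
Let $M$ be the double of the dual $B_1^\vee$. No arrow of $B_1^\vee$ ends at $a_6^\vee$. So there is an exact sequence
\begin{equation}\label{eq:ses}
0\to M'\to M\to M''\to0,
\end{equation}
where $M''$ is spanned by $a_6^\vee$ and its copy, and $M'$ by the other generators.

\begin{lemma}\label{lem:realband}
The complexes $X_\lambda$, $P(M')$, $P(M)$ and $P(M'')$ are realizable.
\end{lemma}
\begin{proof}
By stacking arrows, we realize chains $I\xr{x}I\xr{x}\cdots$ and $P\xr{u^2}P\xr{u^2}\cdots$ of any finite length. Call their arrows $\mathbf x$ and $\mathbf v$. Call the arrows of $\Lambda$, in order, $\mathbf a,\mathbf b,\mathbf c$ and $\mathbf w$. By Lemma~\ref{lem:P}(2), the product of the diagram on $\Lambda$ with the $\mathbf v$-chain is equivalent to the diagram given by the $S$-action on $P$. This remains so after we include the $\mathbf x$-chain, since it consists of boundary dots.

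Lift the two paths of $B_\lambda$ to
\[
\mathbf{ax},\ \mathbf{bv},\ \mathbf{cx},\ \mathbf v^2,\ \mathbf x^2,\ \mathbf v^3\qquad\text{and}\qquad\lambda\mathbf{wv}^4,\ \mathbf x^2,\ \mathbf v^2,\ \mathbf x^2.
\]
Both run from the source of $\Lambda$ to its sink, and both contain $\mathbf x^4\mathbf v^6$. So they have the same ends in the product of the three quivers. Each composite of two consecutive arrows is divisible by $\mathbf{xv}$. The formula for the double, with $\mathbf{xv}$ in place of $xu^2$, therefore defines a twisted complex whose image is $X_\lambda$. For $M$, reverse both lists, exchange $\mathbf a$ with $\mathbf c$, and insert the signs of the dual differential. The sequence \eqref{eq:ses} lifts as well.
\end{proof}

The complex $\mathsf DB_\lambda\otimes_SM''\otimes_S\wh P$ lies in degrees $\leq0$. Its homology in bidegree $(0,0)$ is spanned by $v=a_6\otimes a_6^\vee$. Let $\partial$ be the connecting map of \eqref{eq:ses}, tensored with $\mathsf DB_\lambda\otimes_S\wh P$.

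\begin{lemma}\label{lem:sign}
We have $\partial v=0$ if and only if $\lambda=1$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:P}(1), tensoring with $\wh P$ amounts to reducing modulo $xu$ and adjoining an odd variable $\eta$ with $d\eta=x^2$. The doubles then split. Hence $\partial v=0$ exactly when $\Hom(\overline B_1,\overline B_\lambda)[\eta]$ contains a cycle $\Phi+\eta\Psi$ of bidegree $(0,0)$ in which the entry $a_6\to a_6$ of $\Phi$ is $1$. For $\lambda=1$ the identity is such a cycle.

Conversely, a cycle satisfies $[d,\Phi]+x^2\Psi=0$ and $[d,\Psi]=0$. Let $\Phi_0$ and $\Psi_0$ be the constant terms. By Table~\ref{table}, $\Phi_0$ is diagonal. The coefficient of $x^2$ in the first equation shows that $\Psi_0$ is supported on the five arrows labelled $x^2$. Its entry on such an arrow is, up to sign, the difference of the entries of $\Phi_0$ at the two ends.

Each arrow labelled $x^2$ is composable with an arrow labelled $u^4$. Different paths of length two have different pairs of ends, and $u^4$ is the lowest power of $u$ in $d$. So the coefficient of $u^4$ in the second equation gives $\Psi_0=0$. Thus $\Phi_0$ is constant along the arrows labelled $x^2$.

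Every generator lies on exactly one arrow labelled by a power of $u$. The corresponding entries of $[d,\Phi]$ show that $\Phi_0$ is constant along these arrows too, except for a factor $\lambda$ along $a_0\to b_1$. Going once around the cycle gives $\lambda=1$.
\end{proof}

\subsection{Infinitely many full twists}
We use the following result of Rozansky~\cite{Ro2}; see also Willis~\cite[Section~2]{Wi}. Let $\mathcal H$ be Khovanov's arc algebra, the endomorphism algebra of the two crossingless matchings of four points. A projective resolution of the bimodule $\mathcal H$ defines a complex $E_4$ of four-strand diagrams without through-strands. It lies in degrees $\leq0$. Up to a shift, its term in degree $0$ is the sum of $U\otimes U$ and the nested cup-cap $\bU$. Saddles give a map $E_4\to I\otimes I$, which becomes an equivalence after stacking with any diagram without through-strands. Finally, the positive twists $\Delta^{-n}$, suitably shifted and up to equivalence, agree with $E_4$ above a homological degree that tends to $-\infty$.

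Let $\varrho$ be the rotation of the plane by $\pi$. For a four-strand complex $Z$, write
\[
\langle X,Y\rangle_Z=H\bigl(\text{closure of }(X\otimes\varrho Y)Z\bigr).
\]
Then $\langle X,Y\rangle_\bU=H(\wh{XY})$, and the inclusion $\bU\to E_4$ induces a map
\[
\iota\colon H(\wh{XY})\to\langle X,Y\rangle_{E_4}.
\]

\begin{lemma}\label{lem:inj}
The map $\iota$ is injective for $X=X_\lambda$ and $Y=P(M')$.
\end{lemma}
\begin{proof}
For $Y=I$ and any $X$, the map $\iota$ has a left inverse. Indeed, apply $E_4\to I\otimes I$ and cap off the two circles that are split off. The arrow $\bU\to E_4$ is equivalent to $E_4$ stacked with $\bU\to I\otimes I$. So it is enough to find an equivalence $(X_\lambda\otimes\varrho P(M'))E_4\simeq(X'\otimes I)E_4$ for some $X'$.

The generators of $B_1^\vee$ other than $a_6^\vee$ form a tree. Hence the generators of $M'$ can be given integer weights so that an entry $x^ku^l$ of the differential raises the weight by $l$. Let $x$ act by $z$, as in Lemma~\ref{lem:P}(3). The rotation $\varrho$ then only changes the signs of $z$ and $u$. So $\varrho P(M')$ is a twisted complex formed from the chain $P\xr{u}P\xr{u}\cdots$ and the boundary dots $z$. Let $u_0\colon I\to\sigma^2$ be the restriction of $u$. It follows that $\varrho P(M')\simeq P\widetilde Y$, where $\widetilde Y$ is formed in the same way from the chain
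\begin{equation}\label{eq:chain}
I\xr{u_0}\sigma^2\xr{u_0}\sigma^4\xr{u_0}\cdots.
\end{equation}
The complex $P\otimes U$ kills both matchings. Hence $(X_\lambda\otimes P\widetilde Y)E_4\simeq(X_\lambda\otimes\widetilde Y)E_4$.

It remains to move $\widetilde Y$ to the left pair of strands. On a diagram without through-strands, $z$ on the right pair equals $-z$ on the left pair. Since the chain \eqref{eq:chain} has no relations, it suffices to find an equivalence
\[
\varphi\colon(I\otimes\sigma^2)E_4\to(\sigma^2\otimes I)E_4\qquad\text{with}\qquad\varphi\circ(1\otimes u_0)\simeq u_0\otimes1,
\]
and to apply it repeatedly.

The braid $\sigma^{-2}\otimes\sigma^2$ fixes both matchings, so it acts through an automorphism of $\mathcal H$. This automorphism fixes the dots. It therefore multiplies the two saddles by reciprocal scalars, and is inner. This gives an equivalence $\varphi$.

The complexes $\Hom(D,(\sigma^2\otimes I)D')$, for matchings $D$ and $D'$, have no homology below degree $-2$. So a map $E_4\to(\sigma^2\otimes I)E_4$ of bidegree $(-2,-4)$ is determined by its restrictions $D\to(\sigma^2\otimes I)D$ to the two matchings, and these must commute with the saddles. Each restriction lies in a one-dimensional space spanned by $u_0$, as one sees from the homology of the unlink and of the Hopf link. On the unnested matching $u_0$ is an equivalence, so commuting with a saddle forces the two coefficients to agree. Thus such maps form a space of dimension one. Both $u_0\otimes1$ and $\varphi\circ(1\otimes u_0)$ are non-zero, so they agree after $\varphi$ is rescaled.
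\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rev}]
Suppose that the theorem is false. The diagrams of $L_n(T,T')$ and $L_n(\tau T,T')$ have the same numbers of positive and of negative crossings. So, for all $n>0$ and all odd string links $X$ and $Y$,
\begin{equation}\label{eq:assume}
\langle X,Y\rangle_{\Delta^{-n}}\cong\langle\tau X,Y\rangle_{\Delta^{-n}}.
\end{equation}
With $X$ and $n$ fixed, the two sides are the homologies of $\wh{YW}$ and $\wh{YW'}$ for bounded complexes $W$ and $W'$. By Proposition~\ref{prop:real} and Lemma~\ref{lem:realband}, \eqref{eq:assume} holds for $Y=P(M')$, $P(M)$ and $P(M'')$. Now fix such a $Y$. The two sides are the homologies of $\wh{XW}$ and $\wh{X\,\tau W}$ for an admissible $W$. A second application shows that \eqref{eq:assume} holds for $X=X_1$. Letting $n\to\infty$, we obtain
\[
\langle X_1,Y\rangle_{E_4}\cong\langle X_{-1},Y\rangle_{E_4}\qquad\text{for }Y=P(M'),\ P(M),\ P(M'').
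\]

Consider the connecting map $\partial_\lambda\colon\langle X_\lambda,P(M'')\rangle_{E_4}\to\langle X_\lambda,P(M')\rangle_{E_4}$. Its graded rank, multiplied by $1+t$, is the sum of the Poincar\'e series for $M'$ and $M''$ minus that for $M$. So $\partial_1$ and $\partial_{-1}$ have the same rank in each bidegree.

Look at the bidegree of $\iota(v)$, which is in the top homological degree of the source. Only the degree $0$ term of $E_4$ contributes generators there, and its summand $U\otimes U$ is killed by $P$. So the source is spanned by $\iota(v)$ in this bidegree. By Lemma~\ref{lem:P}(5), we have $\partial_\lambda\iota(v)=\iota(\partial v)$. By Lemmas~\ref{lem:sign} and~\ref{lem:inj}, this class is zero for $\lambda=1$ and non-zero for $\lambda=-1$. The two ranks are therefore $0$ and $1$, a contradiction.
\end{proof}

\begin{remark}
The two links differ by rotating a four-ended tangle whose strands lie on one component. By the theorem of Kotelskiy, Watson and Zibrowius~\cite{KWZ2}, their reduced Khovanov homologies agree over every field. It is therefore essential that we work with the unreduced theory. This is reflected in the arrows $x^2$ of $B_\lambda$, which vanish when $x$ is set to zero.
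\end{remark}

The case of one component remains open.

\begin{question}
Are there two knots with the same Reshetikhin--Turaev invariants, for all Lie algebras and colours, and different Khovanov homologies?
\end{question}

By the proof of Lemma~\ref{lem:RT}, it would be enough to find a knot $J$ and an odd string link $T$ such that the satellites of $J$ with patterns $T$ and $\tau T$ have different homologies.

\end{document}
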